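# Gauge Invariant Affirmative Actions for the $(p,q)$ Super-Virasoro Group

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct two dimensional affirmative actions with any number of left and right supersymmetries. They are polynomial in unconstrained superfields and generally covariant, their constraints are first class, and their Gauss law is solved exactly by the isotropy algebra. The diffeomorphism field keeps its Schwarzian term even for $N\ge5$, where the super-Virasoro algebra has no central extension. We classify the admissible Hamiltonians and integrate the field equations.

## 1 Introduction

A coadjoint element of the Virasoro algebra can be promoted to a dynamical field, the diffeomorphism field, just as a Kac–Moody coadjoint element becomes a Yang–Mills potential. The guiding requirement [1] is that the isotropy equation of the orbit should appear as a Gauss law, with the momentum in the role of the adjoint element. Supersymmetric actions designed for this purpose are called affirmative actions. They were proposed for $N=1$ in [2] and for chiral $(N,0)$ supersymmetry in [3], where the non-chiral case was left open.

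This program has met two difficulties. The first already occurs at $N=0$. Kilic [4] showed that the momentum derived from the earlier action differs from the one assumed in building it, and that covariantization removes the Gauss law as a constraint. His modified action is spatially covariant, but he left open both full covariance and the first class property. Thomas–Whitehead gravity [5] gives the field a covariant action of a different kind, whose constraints in flat two dimensional space are second class [6]. Its graded extension [7] leaves the relation to the super-Virasoro algebra for future work.

The second difficulty is that [3] uses a central extension for every $N$, and none exists for $N\ge5$ [8]. The algebras of Knizhnik and Bershadsky [9] keep a central charge for all $N$, but their brackets are nonlinear.

The aim of this paper is to remove both difficulties. For every $N\geq1$ we obtain the following.

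1. The $N$-extended algebra acts affinely, with a Schwarzian term, on a multiplet $\mathcal B$. A covariant condition reduces $\mathcal B$ to exactly $2^N$ free component fields.
2. There is a local, gauge invariant superfield action for $\mathcal B$. Its constraints close with field independent structure constants.
3. Solutions of its Gauss law, modulo a gauge symmetry of the momentum, correspond one to one to solutions $X$ of the isotropy equation $\delta_X\mathcal B=0$.
4. The first class local Hamiltonian densities are classified by the invariant polynomials of $\mathrm{osp}(N|2)$. Up to scale, exactly one is quadratic in the momenta.
5. The action is generally covariant, extends to all $(p,q)$, and can be solved exactly.

Several ingredients are known. Diffeomorphisms are obtained from constrained gauge transformations as in Drinfeld–Sokolov and Polyakov [10]. The fields $\mathcal B$ describe the contact projective structures studied in [11]. Kozyrev and Krivonos [12] found their Maurer–Cartan equations for all $N$ and reduced them to a nonlinear condition on one Schwarzian superfield. The supergraviton is the Beltrami superfield of Baulieu and Ohta [13], and flat $\mathrm{OSp}$ connections underlie the $(p,q)$ superspaces of Kuzenko and Raptakis [14]. The final integration follows Rajeev's solution of Yang–Mills theory on a cylinder [15]. What is new is the free parametrization of the multiplet, the local map from the momentum to an adjoint element, and the resulting action and its classification.

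## 2 The $N=0$ Action

We begin with the bosonic case, which will serve as a guide. Fields live on a cylinder with coordinates $t$ and $x\sim x+2\pi$. Dots and primes denote $\partial_t$ and $\partial=\partial_x$. The diffeomorphism field $u$ and its momentum $X$ transform as

$$\delta_\xi u=\xi u'+2\xi'u+\tfrac12\xi''',\qquad \delta_\xi X=\xi X'-\xi'X. \tag{1}$$

Any nonzero central charge can be scaled to this value. The generator is $\mathcal G[\xi]=\oint X\delta_\xi u=-\oint\xi\,\delta_Xu$, so the Gauss law is the isotropy equation.

The Hamiltonian $\oint X^2$ suggested by Yang–Mills theory is not first class. Its variation is $3\oint\xi(X^2)'$, and any nowhere vanishing $X$ solves the Gauss law for a suitable $u$. We use instead the classical first integral of the isotropy equation,

$$C=uX^2+\tfrac12XX''-\tfrac14X'^2,\qquad C'=X\delta_Xu,\qquad\delta_\xi C=\xi C'. \tag{2}$$

With a multiplier $h$ and a background area density $e$, set

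$$S_{N=0}=\int dt\,dx\,\big[X(\dot u-\delta_hu)-eC\big]. \tag{3}$$

By Eq. (2) this is invariant under Eq. (1), provided $\delta h=\dot\xi+\xi h'-\xi'h+e\xi X$.

## 3 Superfields for the $N$-Extended Diffeomorphism Field

### 3.1 The Algebra and Its Dual

Let $\zeta^I$, $I=1,\dots,N$, be odd coordinates. Put $D_I=\partial/\partial\zeta^I+\zeta^I\partial$, so that $\{D_I,D_J\}=2\delta_{IJ}\partial$. We write $D_{IJ\cdots}$ for antisymmetrized products, a vertical bar for evaluation at $\zeta=0$, and

$$\int\Phi=\oint dx\,D_1\cdots D_N\Phi|.$$

All fields are periodic in $x$. "Local" means polynomial in the fields and finitely many of their derivatives.

The $N$-extended algebra $\mathcal K(1|N)$ consists of the vector fields

$$v_F=F\partial+\tfrac12(D_JF)D_J,\qquad [D_I,v_F]=m_{IJ}D_J,\qquad m_{IJ}=\tfrac12D_ID_JF, \tag{4}$$

where $F$ is an even superfield. One has $[v_F,v_G]=v_{[F,G]}$ with $[F,G]=FG'-F'G+\frac12D_IF\,D_IG$. This is the superdiffeomorphism algebra of [3]. It already contains the local $\mathrm{SO}(N)$ rotations.

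Its dual is a superfield $B$ of weight $2-N/2$ whose top component is the diffeomorphism field. An inhomogeneous term in $\delta_FB$ built from the $D_I$ must have order $6-N$. To produce $\xi'''$ in the top component it must contain $D_1\cdots D_N$, so $N\le3$. In [3] this bound is evaded by a prepotential $F_0$:

$$\delta B=\tfrac12F_0'''+\cdots,\qquad F=D_1\cdots D_NF_0. \tag{5}$$

However, $\mathcal K(1|N)$ has no nontrivial central extension for $N\ge5$ [8], so Eq. (5) cannot then come from a two cocycle. We will recover it as the linearization of a consistent transformation law.

We need the subalgebra $\mathfrak g=\mathrm{osp}(N|2)$. It may be realized by quadratic polynomials in even $w_1,w_2$ and odd $\theta_I$, with Poisson brackets $\{w_1,w_2\}=1$ and $\{\theta_I,\theta_J\}=\delta_{IJ}$:

$$P=\tfrac12w_1^2,\quad Q_I=w_1\theta_I,\quad\Delta=w_1w_2,\quad T_{IJ}=\theta_I\theta_J,\quad S_I=w_2\theta_I,\quad K=\tfrac12w_2^2 .$$

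Their degrees, meaning the eigenvalues of $\mathrm{ad}\,\Delta$, are $-2,-1,0,0,1,2$. The brackets we use are

$$\begin{gathered}\{Q_I,Q_J\}=2\delta_{IJ}P,\qquad\{S_I,S_J\}=2\delta_{IJ}K,\qquad\{Q_I,S_J\}=\delta_{IJ}\Delta+T_{IJ},\\ [P,K]=\Delta,\qquad[Q_I,K]=S_I,\qquad[T_{JK},Q_I]=\delta_{KI}Q_J-\delta_{JI}Q_K,\end{gathered}$$

with $S_I$ rotating like $Q_I$. The invariant form is normalized by $(P,K)=1$. Then $(\Delta,\Delta)=-2$ and $(Q_I,S_J)=2\delta_{IJ}$, and the $P$ component of $\Lambda$ is $(\Lambda,K)$.

Let $\mathfrak q$ be the span of all the generators except $P$. For an even element $\Lambda=a_JQ_J+c\Delta+\frac12r_{JK}T_{JK}+s_JS_J+kK$ of $\mathfrak q$,

$$[Q_I,\Lambda]=-2a_IP+(c\,\delta_{IJ}+r_{IJ})Q_J-s_I\Delta-s_JT_{IJ}+kS_I. \tag{6}$$

A *form* will mean a collection $b=(b_I)$ of odd $\mathfrak g$-valued superfields. Equation (6) has a left inverse $\kappa$, which maps forms to $\mathfrak q$-valued superfields. It reads $a$ from the $P$ component, $c$ and $r$ from the trace and antisymmetric parts of the $Q$ component, $s$ from the $\Delta$ component, and $k$ from the trace of the $S$ component.

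### 3.2 The Diffeomorphism Superfield

Introduce the connection $\mathcal D_I=D_I+\Omega_I$, acting in the adjoint representation, with

$$\Omega_I=Q_I+\mathcal B_I,\qquad\mathcal B_I=\tfrac12J_{IJK}T_{JK}+A_{IJ}S_J+\psi_IK. \tag{7}$$

Here $J$ and $A$ are totally antisymmetric. A form with the shape of $\mathcal B$ will be called *normal*. Normal forms are annihilated by $\kappa$.

On $\mathfrak q$-valued superfields, $\kappa\mathcal D$ is the identity plus terms that raise the degree. Hence $\kappa\mathcal D$ has a local inverse, given by a finite geometric series.

Define

$$p_F=-\tfrac12F'\Delta-\tfrac14(D_{JK}F)T_{JK}-\tfrac12(D_JF')S_J+\tfrac12F''K,$$

$$\delta_F\mathcal D_I=[v_F-p_F,\mathcal D_I]+m_{IJ}\mathcal D_J. \tag{8}$$

Equivalently, $\delta_F\Omega_I=v_F\Omega_I+m_{IJ}\Omega_J+\mathcal D_Ip_F$. We evaluate this using Eq. (6) and

$$D_ID_{JK}=D_{IJK}+\delta_{IJ}\partial D_K-\delta_{IK}\partial D_J.$$

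The result is normal and is listed in Table 1. There $L^w_F$ is $v_F+wF'$ plus a rotation by $\frac12D_{IL}F$ on each index.

**Table 1: The Diffeomorphism Multiplet**

| Superfield | Parity | Weight | Transformation rule |
|---|---|---|---|
| $J_{IJK}$ | odd | $1/2$ | $L_F^{1/2}J_{IJK}-\frac12D_{IJK}F$ |
| $A_{IJ}$ | even | $1$ | $L^1_FA_{IJ}-\frac12J_{IJK}D_KF'-\frac12D_{IJ}F'$ |
| $\psi_I$ | odd | $3/2$ | $L^{3/2}_F\psi_I+A_{IJ}D_JF'+\frac12D_IF''$ |

These transformations close for all $N$ and all $\mathcal B$:

$$[\delta_F,\delta_G]=\delta_{[G,F]}. \tag{9}$$

Indeed, the commutator again has the form (8), with the operator $[v_G-p_G,v_F-p_F]=v_{[G,F]}-\hat p$. Here $\hat p$ has only nonnegative degrees. The two sides of Eq. (9) therefore differ on $\mathcal B$ by $\mathcal D(\hat p-p_{[G,F]})$. This difference is normal and $\kappa\mathcal D$ is invertible, so $\hat p=p_{[G,F]}$.

Next define

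$$\mathcal D_x=\partial+\Omega_x=\frac1N\sum_I\mathcal D_I^2,\qquad\mathcal W_{IJ}=\{\mathcal D_I,\mathcal D_J\}-2\delta_{IJ}\mathcal D_x. \tag{10}$$

Both $m_{IJ}+m_{JI}$ and $D_Im_{JL}+D_Jm_{IL}$ are proportional to $\delta_{IJ}$. Equation (8) then gives the homogeneous law

$$\delta_F\mathcal W_{IJ}=v_F\mathcal W_{IJ}+[\mathcal W_{IJ},p_F]+m_{IL}\mathcal W_{LJ}+m_{JL}\mathcal W_{IL}. \tag{11}$$

We call $\mathcal B$ *flat* if $\mathcal W=0$. Put

$$\Lambda_F=F\Omega_x+\tfrac12(D_JF)\Omega_J+p_F,\qquad(\Lambda_F,K)=F,$$

so that $v_F-p_F=F\mathcal D_x+\frac12(D_JF)\mathcal D_J-\Lambda_F$. For flat $\mathcal B$ the $\mathcal D_I$ obey the same algebra as the $D_I$, and Eq. (8) reduces to a gauge transformation:

$$\delta_F\mathcal B=\mathcal D\Lambda_F. \tag{12}$$

To make flatness explicit, contract the first index with a commuting vector $y^I$, as in the pure spinor method [16]. In the rest of this subsection write $D=y^ID_I$, $J_{KL}=y^IJ_{IKL}$, $A_J=y^IA_{IJ}$ and $\psi=y^I\psi_I$. Let $\equiv$ denote equality modulo $y^2$, and put $(y\wedge A)_{KL}=y_KA_L-y_LA_K$. The $T$, $S$ and $K$ components of $\mathcal W=0$ are

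$$DJ+J^2+y\wedge A\equiv0,\qquad DA+JA-\psi y\equiv0,\qquad D\psi+A\cdot A\equiv0. \tag{13}$$

The other components vanish identically. These are the Maurer–Cartan equations of [12], and we briefly rederive the consequences that we need.

Applying $D+J$ to the second equation and using the first gives $(D\psi+A\cdot A)y\equiv0$. So for $N\ge2$ the third equation is redundant.

For $N\ge3$, the pair $y_1,y_2$ is a regular sequence modulo $y^2$. Thus $y\wedge z\equiv0$ forces $z$ to be a multiple of $y$. It follows that the first equation determines the antisymmetric tensor $A$. Its Bianchi identity, $y\wedge(DA+JA)\equiv0$, shows that the second equation has a unique solution $\psi$.

For $N\le3$ the general solution is given by one unconstrained superfield $B$:

- For $N=1$ there is no condition, and $\psi_1=B$.
- For $N=2$ one has $A_{IJ}=\epsilon_{IJ}B$ and $\psi_I=\epsilon_{IJ}D_JB$.
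- For $N=3$ one has $J_{IJK}=\epsilon_{IJK}B$ and $A_{IJ}=\epsilon_{IJK}D_KB$.

In these cases Table 1 is the usual centrally extended coadjoint action on $B$.

### 3.3 Prepotentials

In this subsection $\mathcal B$ is flat. We write $\omega=\Omega_x|$ and $\nabla=\partial+\mathrm{ad}\,\omega$. If $\Omega_I$ is varied by a form $b$, then $\Omega_x$ and $\mathcal W$ vary by

$$b_x=\frac1N\mathcal D_Ib_I,\qquad(\mathrm db)_{IJ}=\mathcal D_Ib_J+\mathcal D_Jb_I-2\delta_{IJ}b_x.$$

We call $b$ *closed* if $\mathrm db=0$. The form $\mathcal D\Lambda$ is closed, with $x$ component $\mathcal D_x\Lambda$. We need three facts about forms.

*Closed forms have a normal representative.* Put $\rho(b)=(\kappa\mathcal D)^{-1}\kappa b$, and let $\mathrm{pr}\,b$ be the normal part of $b-\mathcal D\rho(b)$. This means keeping the totally antisymmetric parts of the $T$ and $S$ components, together with the $K$ component. The local operator $\mathrm{pr}$ fixes normal forms. It annihilates $\mathcal D\Lambda$ when $\Lambda$ is $\mathfrak q$-valued, so Eq. (12) gives, for any even $\Lambda$,

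$$\mathrm{pr}\,\mathcal D\Lambda=\delta_{(\Lambda,K)}\mathcal B. \tag{14}$$

If $b$ is closed, nothing is discarded:

$$\mathrm{pr}\,b=b-\mathcal D\rho(b). \tag{15}$$

To see this, note that the right side is closed and annihilated by $\kappa$. It can therefore be written as $\sigma_{IJ}Q_J+\frac12j_{IJK}T_{JK}+\alpha_{IJ}S_J+\chi_IK$, with $\sigma$ symmetric and traceless and $\alpha$ traceless. The $P$ component of the closure condition gives $\sigma=0$. The $Q$ component gives $y^Iy^Jj_{IJK}=y^2c_K$ for some $c_K$. Contracting with $y^K$ shows that $c_K=0$, so $j$ is totally antisymmetric. The $\Delta$ component makes $\alpha$ antisymmetric.

Equation (14) also accounts for the additional generators $U$ of [3]. A general vector field $F\partial+\phi^JD_J$ moves a flat connection by $\mathcal D(F\Omega_x+\phi^J\Omega_J)$, whose normal representative is $\delta_F\mathcal B$. No further gauge superfield is needed.

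*Closed forms can be made from unconstrained prepotentials.* Define

$$\Gamma=\mathcal D_1\cdots\mathcal D_N,\qquad\star_I=(-1)^{I-1}\mathcal D_1\cdots\mathcal D_{I-1}\mathcal D_{I+1}\cdots\mathcal D_N.$$

Then

$$\mathcal D_I\star_J+\mathcal D_J\star_I=2\delta_{IJ}\Gamma,\qquad\star_I\mathcal D_J=(-1)^{N-1}\mathcal D_I\star_J. \tag{16}$$

After multiplication by $\mathcal D_x$, both identities follow from $\mathcal D_x\star_I=\mathcal D_I\Gamma=(-1)^{N-1}\Gamma\mathcal D_I$. The factor can be cancelled because the abstract Clifford algebra of the $\mathcal D_I$ is free over the polynomials in $\mathcal D_x$.

So for any $\mathfrak g$-valued superfield $V$ of parity $N$, the form $\star V$ is closed and has $x$ component $\Gamma V$. With $\hat\zeta=\zeta^N\cdots\zeta^1$ one has $\Gamma(\hat\zeta\beta)|=\beta$ for every $\mathfrak g$-valued function $\beta(x)$.

*Every form has a local decomposition*

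$$b=\star(\hat\zeta\,b_x|)+\mathcal D\Lambda(b)+\mathsf h(\mathrm db),\qquad\Lambda(b)|=0. \tag{17}$$

For the proof, consider $\mathcal N=\zeta^I\mathcal D_I$. It is the Euler operator in $\zeta$ plus terms that raise the order in $\zeta$. Hence $\mathcal N+1$ has a local inverse, and so does $\mathcal N$ on superfields that vanish at $\zeta=0$. Put

$$\bar b=b-\star(\hat\zeta\,b_x|),\qquad\Lambda(b)=\mathcal N^{-1}(\zeta^I\bar b_I),\qquad z=\bar b-\mathcal D\Lambda(b).$$

Then $\zeta^Iz_I=0$, $z_x|=0$ and $\mathrm dz=\mathrm db$. From the definition of $\mathrm dz$,

$$\mathcal Nz_x=-\tfrac12\sum_I\zeta^I\mathcal D_I(\mathrm db)_{II},\qquad(\mathcal N+1)z_J=2\zeta^Jz_x+\zeta^I(\mathrm db)_{IJ}.$$

These equations express $z$ as a local linear operator $\mathsf h$ applied to $\mathrm db$, which proves Eq. (17).

A Poincaré lemma follows. On an interval, every closed $b$ equals $\mathcal D\Lambda$ for a unique $\Lambda$ with a prescribed value at the point $(x_0,0)$. One solves $\nabla\lambda=b_x|$ and applies Eq. (17) to $b-\mathcal D\lambda$. If $b$ is also normal, then $b=\delta_F\mathcal B$ with $F=(\Lambda,K)$ by Eq. (14), and $\Lambda=\Lambda_F$ because $\kappa\mathcal D$ is invertible.

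We can now recover Eq. (5). At $\mathcal B=0$ the superfield $Z=F_0P-\frac12F_0'\Delta+\frac12F_0''K$ satisfies $\mathcal D_xZ=\frac12F_0'''K$. Therefore $\star(\frac12F_0'''K)=\mathcal D(\Gamma Z)$. A term of $\Gamma Z$ that contains $Q_I$ is odd under $\theta_I\to-\theta_I$ and has no $P$ component. Hence Eq. (14) gives

$$\mathrm{pr}\star(BK)=\delta_F\mathcal B\quad\text{at }\mathcal B=0,\qquad B=\tfrac12F_0''',\quad F=D_1\cdots D_NF_0. \tag{18}$$

The coadjoint superfield of [3] is thus a prepotential for the linearized multiplet.

### 3.4 The Component Fields

We now show that for every $N$ the flat $\mathcal B$ are in local one to one correspondence with arbitrary values of the $2^N$ fields in Table 2. In particular, flatness imposes no differential equation on these fields.

**Table 2: Free Components of a Flat Multiplet**

| Field at $\zeta=0$ | Weight | Variation at $\mathcal B=0$ |
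|---|---|---|
| $u=\frac1N(D_I\psi_I+A_{IJ}A_{IJ})$ | $2$ | $\frac12F'''$ |
| $\psi_I$ | $3/2$ | $\frac12D_IF''$ |
| $A_{IJ}$ | $1$ | $-\frac12D_{IJ}F'$ |
| $D_{[I_1\cdots I_{k-3}}J_{I_{k-2}I_{k-1}I_k]}$, $3\le k\le N$ | $k/2-1$ | $-\frac12D_{I_1\cdots I_k}F$ |

By Table 1, $u$ obeys Eq. (1) when $F=\xi(x)$. The next two rows are the $N$ spin $3/2$ fields and the $\mathrm{SO}(N)$ potential. The last row consists of Stückelberg fields.

Give $\partial$, $\zeta$ and a generator of degree $n$ the weights $1$, $-\frac12$ and $-\frac n2$. All our formulas are then homogeneous, and every Taylor component of $J$, $A$ and $\psi$ has positive weight.

*Existence.* Let $B$ have components only of order $\ge N-2$ in $\zeta$, and let $F$ have components only of order $\ge3$. These parameters have exactly the weights listed in Table 2. Consider the variation

$$\eta\mathcal B=\mathrm{pr}\star(BK)+\delta_F\mathcal B.$$

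By Eqs. (11), (15) and (16), $\eta\mathcal W$ is a local combination of $\mathcal W$ and its derivatives. The series $e^\eta\mathcal B$, evaluated at $\mathcal B=0$, is therefore flat. It terminates because all the parameters have positive weight.

By Eq. (18) and the last column of Table 2, each field in the table is a nonzero multiple of the corresponding parameter, plus a local expression in parameters of lower weight. This triangular system has a local inverse, so all values are attained.

*Uniqueness.* Suppose that two different flat multiplets give the same fields. Let $w$ be the lowest weight at which their Taylor components differ. A local expression of weight $w$ is a constant combination of undifferentiated components of weight $w$, plus terms involving only lower components. Apply this observation to $\mathcal W$ and to the fields in Table 2.

It shows that the difference of the weight $w$ components at any $x_0$, extended as a constant in $x$, is a closed normal form at $\mathcal B=0$ on which the linearized fields vanish. By the Poincaré lemma this form is $\delta_F\mathcal B$. By Table 2, $F$ is a combination of $1$, $x$, $x^2$, $\zeta^I$, $x\zeta^I$ and $\zeta^I\zeta^J$. For these $F$ the inhomogeneous terms in Table 1 vanish, which is a contradiction.

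## 4 The $(p,q)$ Affirmative Action

We build the action in four stages, following the pattern of Section 2.

**Stage 1. Pair the momentum with the variation of the field.**

Let $\Pi$ consist of unconstrained superfields conjugate to $J$, $A$ and $\psi$. Write $\langle\Pi,b\rangle$ for the superspace integral of their contraction with a normal form $b$. The constraints are

$$\mathcal G[F]=\langle\Pi,\delta_F\mathcal B\rangle,\qquad\mathcal W[Y]=\int(Y^{IJ},\mathcal W_{IJ}). \tag{19}$$

A variation $\eta$ of $\mathcal B$ is generated by $\langle\Pi,\eta\mathcal B\rangle$. It changes another such generator according to

$$\delta_\eta\langle\Pi,\tilde\eta\mathcal B\rangle=\langle\Pi,[\eta,\tilde\eta]\mathcal B\rangle. \tag{20}$$

By Eqs. (9) and (11), the constraints therefore form the semidirect sum of $\mathcal K(1|N)$ and an abelian algebra. They are first class, and their structure constants do not depend on the fields.

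From now on $\approx$ means equality up to local terms that contain a constraint or one of its derivatives. The identities of Section 3.3 were derived algebraically from $\mathcal W=0$, so they hold in this sense for arbitrary $\mathcal B$.

**Stage 2. Turn the momentum into an adjoint element.**

For $N=0$ the momentum is already an adjoint element. For general $N$ we define an even $\mathfrak g$-valued superfield $\mathbb X$ by requiring, for all $V$,

$$\int(\mathbb X,V)=\langle\Pi,\mathrm{pr}\star V\rangle,\qquad X=(\mathbb X,K). \tag{21}$$

Integration by parts gives $\mathbb X$ as a local expression, linear in $\Pi$ and with no explicit $\zeta$ dependence.

Take $V=\mathcal D_JR$. By Eqs. (16) and (14),

$$\int(\mathbb X,\mathcal D_JR)\approx(-1)^{N-1}\mathcal G[(\star_JR,K)].$$

Hence $\mathcal D\mathbb X\approx0$. Since $\mathbb X-\Lambda_X$ is $\mathfrak q$-valued and is weakly annihilated by $\kappa\mathcal D$, we obtain

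$$\mathcal D\mathbb X\approx0,\qquad\mathbb X\approx\Lambda_X,\qquad\delta_X\mathcal B\approx0. \tag{22}$$

Thus the Gauss law implies the isotropy equation. Applying $\mathrm{pr}$ to Eq. (17) also gives, for every normal $b$,

$$\langle\Pi,b\rangle\approx\oint(\mathbb X,b_x)|+\langle\Pi,\mathrm{pr}\,\mathsf h(\mathrm db)\rangle. \tag{23}$$

Conversely, let $\mathcal B$ be flat and let $X$ be any solution of $\delta_X\mathcal B=0$, so that $\mathcal D\Lambda_X=0$. Define $\Pi$ by

$$\langle\Pi,b\rangle=\oint(\Lambda_X,b_x)|$$

for normal $b$. By Eq. (15) and integration by parts, the same integral gives $\langle\Pi,\mathrm{pr}\,b\rangle$ for every closed $b$. The choice $b=\mathcal D\Lambda$ gives the Gauss law. The choice $b=\star V$ gives $\mathbb X=\Lambda_X$, because $(\Lambda_X,\Gamma V)=D_1\cdots D_N(\Lambda_X,V)$.

Finally, suppose that the constraints hold and $X=0$. Then $\mathbb X=0$, and Eq. (23) shows that $\langle\Pi,b\rangle=\int(Y^{IJ},(\mathrm db)_{IJ})$ for some $Y$. These momenta are exactly the shifts generated by $\mathcal W[Y]$. Such shifts leave $\mathbb X$ unchanged, since $\mathrm{pr}\star V$ is closed.

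We have proved that for every $N$ and every flat $\mathcal B$, the map $\Pi\mapsto X$ gives an isomorphism

$$\frac{\{\Pi:\ \mathcal G=0\}}{\text{shifts generated by }\mathcal W}\ \cong\ \{X:\ \delta_X\mathcal B=0\}. \tag{24}$$

The same proof works on an interval, with compactly supported test functions.

**Stage 3. Find all first class Hamiltonians.**

We first determine how $\mathbb X$ transforms. Consider local variations $\eta$ of $\mathcal B$ which satisfy, up to terms containing $\mathcal W$,

$$\eta\mathcal W=0,\qquad\eta\omega=\beta+\nabla\lambda,$$

where $\beta(x)$ does not depend on the fields. One example is $\delta_F$, with $\beta=0$ and $\lambda=\Lambda_F|$. Another is $\eta_\beta\mathcal B=\mathrm{pr}\star(\hat\zeta\beta)$, whose generator is $\oint(\mathbb X|,\beta)$.

The commutator of two such variations is weakly closed, and

$$[\eta,\tilde\eta]\omega\approx[\beta,\tilde\lambda]-[\tilde\beta,\lambda]+\nabla\big(\eta\tilde\lambda-\tilde\eta\lambda+[\lambda,\tilde\lambda]\big).$$

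Take $\tilde\eta=\eta_{\tilde\beta}$ and use Eqs. (20), (22) and (23). This gives

$$\delta_\eta\oint(\mathbb X|,\tilde\beta)\approx\oint([\mathbb X|,\beta],\tilde\lambda)+\oint([\mathbb X|,\lambda],\tilde\beta).$$

Therefore

$$\delta_\eta\mathbb X|\approx[\mathbb X|,\lambda]\qquad\text{whenever }[\mathbb X|,\beta]=0. \tag{25}$$

Now let $f$ be an invariant polynomial on $\mathfrak g$. By Eq. (22), $f(\mathbb X)$ is weakly independent of $x$ and $\zeta$. It weakly commutes with $\mathcal G$ by Eq. (25), and with $\mathcal W$ by Stage 2. So $f(\mathbb X)$ is first class.

By the chain rule, the flow of $\oint e\,f(\mathbb X|)$ is that of $\eta_\beta$, with $\beta$ set equal to $e\,\mathrm{grad}f(\mathbb X|)$ afterwards. This $\beta$ commutes with $\mathbb X|$. Equation (25) then shows that these Hamiltonians also weakly commute with one another.

There are no others. Let $\mathcal O$ be an even polynomial in $\mathcal B$, $\Pi$ and their $D$ derivatives whose variations under the constraints vanish weakly. Evaluate it at $(x_0,0)$ on local solutions of the constraints. By Eq. (24) and the Poincaré lemma, the result is a function $\mathcal O(\mathcal B,\mathbb X_0)$, where $\mathbb X_0=\mathbb X(x_0,0)$ is an arbitrary element of $\mathfrak g$.

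Scaling the fields of Table 2 by $s$ gives a path $\mathcal B_s$ of flat multiplets from $0$ to $\mathcal B$. By the Poincaré lemma, its tangent is $\delta_{F_s}\mathcal B_s$ with $\Lambda_{F_s}(x_0,0)=0$. This transformation fixes $\mathbb X_0$ by Eq. (25). Hence

$$\mathcal O(\mathcal B,\mathbb X_0)=\mathcal O(0,\mathbb X_0)=:f(\mathbb X_0).$$

The transformations that fix $\mathcal B=0$ have arbitrary $\Lambda_F(x_0,0)$, so the polynomial $f$ is invariant. Translations and rigid supersymmetry extend the equality $\mathcal O=f(\mathbb X)$ to all $x$ and $\zeta$.

Thus every first class local density agrees, on all solutions of the constraints, with $f(\mathbb X)$ for a unique invariant polynomial $f$. Since $\mathrm{osp}(N|2)$ is simple, the only one quadratic in the momenta is a multiple of $\frac12(\mathbb X,\mathbb X)$.

**Stage 4. Join the two chiralities.**

Take one copy of the construction with $N=p$ and a second, marked by tildes, with $N=q$. They share the coordinates $t$ and $x$. Let $E$ be a background density on $(p,q)$ superspace, and let $f$ be an invariant polynomial on $\mathrm{osp}(p|2)\oplus\mathrm{osp}(q|2)$. The affirmative action is

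$$\boxed{\begin{aligned}S={}&\int dt\,\Big[\langle\Pi,\dot{\mathcal B}-\delta_H\mathcal B\rangle-\mathcal W[Y]\Big]+\int dt\,\Big[\langle\tilde\Pi,\dot{\tilde{\mathcal B}}-\delta_{\tilde H}\tilde{\mathcal B}\rangle-\tilde{\mathcal W}[\tilde Y]\Big]\\&-\int dt\,dx\,d^p\zeta\,d^q\tilde\zeta\;E\,f(\mathbb X,\tilde{\mathbb X}).\end{aligned}} \tag{26}$$

All the superfields in it are unconstrained. Omitting the second copy gives the chiral action.

The arguments of Stage 3 apply to each factor in turn. They show that Eq. (26) contains the most general first class Hamiltonian density, up to terms that vanish on the constraints. The quadratic part of $f$ has two coefficients, and couplings between the chiralities start at fourth order.

*Gauge invariance.* A canonical transformation with generator $\Phi(t)$ changes the symplectic terms by $\partial\Phi/\partial t$, up to a total derivative. If $\Phi$ is a constraint, then this term and the variation of the total Hamiltonian are local combinations of constraints, by Stages 1 and 3. They are cancelled by local variations of the multipliers. In particular,

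$$\delta H=\dot F+[F,H]+\text{terms linear in }E, \tag{27}$$

as in Section 2. The first two terms are the transformation law of the Beltrami superfield [13], so $H$ and $\tilde H$ are the left and right supergravitons. Flat superspace is $H=1$, $\tilde H=-1$.

*General covariance.* Under an infinitesimal change of all the supercoordinates, $E$ varies by a divergence,

$$\delta E=\dot\epsilon+\text{derivatives in }x,\zeta,\tilde\zeta.$$

Since $f$ is weakly independent of $x$, $\zeta$ and $\tilde\zeta$, the last terms change $S$ only by constraints. The term $\dot\epsilon$ is cancelled by the canonical transformation generated by the spatial superspace integral of $\epsilon f$. This generator weakly commutes with the total Hamiltonian, so all remaining terms are absorbed by the multipliers. Thus $S$ is generally covariant in the same sense as Yang–Mills theory: the background is transformed together with the fields.

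*Solution.* We write the formulas for one chirality, since the other is treated in the same way. After a local shift of the multipliers, the last term of Eq. (26) becomes $-\int dt\,dx\,e\,f(\mathbb X|)$, where $e$ is the top component of $E$. Stage 3 then gives, for some $\lambda$,

$$\dot\omega-\nabla\lambda=e\,\mathrm{grad}f(\mathbb X|),\qquad\dot{\mathbb X}|+[\lambda,\mathbb X|]=0,\qquad\nabla\mathbb X|=0. \tag{28}$$

For quadratic $f$ these are the $\mathrm{OSp}(N|2)$ Yang–Mills equations for $\lambda\,dt+\omega\,dx$.

Let $g'=-\omega g$ with $g(0)=1$, and put $M=g(2\pi)$ and $\mathbb X_0=\mathbb X(0,0)$. Then $\mathbb X|=g\mathbb X_0g^{-1}$, and $\mathbb X_0$ commutes with $M$. Removing $\lambda$ by an $\mathrm{OSp}(N|2)$ transformation only conjugates the pair $(M,\mathbb X_0)$. From $\dot M=-M\oint g^{-1}\dot\omega g$ we obtain, up to conjugation,

$$\mathbb X_0(t)=\mathbb X_0(0),\qquad M(t)=M(0)\exp\!\big(-a(t)\,\mathrm{grad}f(\mathbb X_0)\big), \tag{29}$$

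where $a(t)=\int_0^tdt\oint e$ is the area swept out.

There are no further continuous degrees of freedom. Suppose a closed normal variation $b$ gives $\delta M=[M,\lambda_0]$. Then the solution of $\nabla\lambda=b_x|$ with $\lambda(0)=\lambda_0$ is periodic, so $b=\delta_F\mathcal B$ by Eqs. (17) and (14). By Eq. (24), the momentum is determined up to gauge by $\mathcal B$ and $\mathbb X_0$.

*The cases $N\le3$.* Here $\mathcal W=0$ can be solved in terms of $B$, as in Section 3.2. A direct computation shows that the component $\psi_1$, $A_{12}$ or $J_{123}$ of $\mathrm{pr}\star(\delta B\,K)$ is $\delta B$. Equation (21) then identifies $X$ as the momentum of $B$. After a shift of $H$ the chiral action is

$$S=\int dt\int\big[X(\dot B-\delta_HB)-E\,f(\Lambda_X)\big], \tag{30}$$

and the field equation of $H$ is literally $\delta_XB=0$. For example, at $N=1$ the quadratic Hamiltonian is

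$$C=\tfrac12(\Lambda_X,\Lambda_X)=X^2DB+\tfrac32X(DX)B+\tfrac12XX''-\tfrac14X'^2+\tfrac12DX\,DX'.$$

It satisfies $DC=X\delta_XB$, the supersymmetric form of Eq. (2).

## 5 Conclusions

Equation (26) is a gauge invariant and generally covariant affirmative action for any number of left and right supersymmetries. Its Gauss law is first class and is equivalent to the isotropy equation in the sense of Eq. (24).

Two changes to the construction of [3] were needed. First, the Hamiltonian must be an invariant polynomial of $\mathbb X$. Second, for $N\ge4$ the coadjoint superfield is replaced by the flat multiplet $\mathcal B$. This multiplet has the same number of components, contains the diffeomorphism field together with its $N$ spin $3/2$ partners and the $\mathrm{SO}(N)$ potential, and reproduces Eq. (5) when linearized.

The results are classical and two dimensional. We have not treated quantization or the extension to higher dimensions proposed in [3]. We also make no claim that the $E$ dependent transformations of the multipliers close off shell.

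## References

[1] T. Branson, R. P. Lano and V. G. J. Rodgers, hep-th/9610023; T. Branson, V. G. J. Rodgers and T. Yasuda, hep-th/9812098.

[2] S. J. Gates, Jr. and V. G. J. Rodgers, *Super Gravitons Interacting with the Super Virasoro Group*, hep-th/0105161.

[3] A. Boveia, B. A. Larson, V. G. J. Rodgers, S. J. Gates, Jr., W. D. Linch III, J. A. Phillips and D. M. Kimberly, *Chiral Supergravitons Interacting with a 0-Brane N-Extended NSR Super-Virasoro Group*, UMDEPP 02-028 (2002).

[4] D. Kilic, *The Diffeomorphism Field Revisited*, arXiv:1907.08850.

[5] S. Brensinger and V. G. J. Rodgers, *Dynamical Projective Curvature in Gravitation*, arXiv:1712.05394.

[6] E. Biedke, S. Quaid and V. Rodgers, *Constraint Analysis and Quantization of Anomalous 2-D Thomas–Whitehead Gravity*, arXiv:2603.06995.

[7] C. Mera Sánchez et al., *The Graded Extension of Thomas–Whitehead Gravity*, arXiv:2208.13847.

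[8] V. G. Kac and J. W. van de Leur, *On Classification of Superconformal Algebras*, in *Strings '88*, World Scientific (1989); see also K. Schoutens, Nucl. Phys. B295 (1988) 634.

[9] V. G. Knizhnik, Theor. Math. Phys. 66 (1986) 68; M. Bershadsky, Phys. Lett. B174 (1986) 285.

[10] V. G. Drinfeld and V. V. Sokolov, J. Sov. Math. 30 (1985) 1975; A. M. Polyakov, Int. J. Mod. Phys. A5 (1990) 833.

[11] V. Yu. Ovsienko, O. D. Ovsienko and Yu. V. Chekanov, Russian Math. Surveys 44:3 (1989) 212.

[12] N. Kozyrev and S. Krivonos, *Generalized Schwarzians*, arXiv:2211.14021; *(Super)Schwarzian Mechanics*, arXiv:2111.04643.

[13] L. Baulieu and N. Ohta, *Worldsheets with Extended Supersymmetry*, hep-th/9609207.

[14] S. M. Kuzenko and E. S. N. Raptakis, *Conformal (p,q) Supergeometries in Two Dimensions*, arXiv:2211.16169.

[15] S. G. Rajeev, Phys. Lett. B212 (1988) 203.

[16] P. S. Howe, Phys. Lett. B258 (1991) 141.
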